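\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uM}{\underline{M}}
\newcommand{\bM}{\bar{M}}

\title{Branching Brownian motion in an arbitrary tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
We count the particles of a branching Brownian motion, branching at rate $r$, that stay between two arbitrary continuous curves. Let $m(t)$ be their expected number. We show that the probability of survival to time $t$ agrees with $\inf_{s\le t}m(s)$ up to a factor $\exp((1+o(1))(3\pi^2rt)^{1/3})$, uniformly over all pairs of curves. Survival for all time has positive probability if $\liminf t^{-1/3}\log m(t)>\frac32(6\pi^2r)^{1/3}$. Both constants are optimal. With no assumption on $m$, almost surely on survival the logarithm of the number of particles is $\log m(t)+O(t^{1/3}(\log t)^{2/3})$, and this order is also optimal. These results remove the smoothness and non-criticality conditions from a theorem of Harris and Roberts.

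\section{Introduction}

A simple way to examine the paths of a branching Brownian motion (BBM) is to draw two curves in space-time, discard each particle that touches one of them, and count those that remain. The expected number $m(t)$ left at time $t$ involves only a single Brownian motion. How much of the behaviour of the population can be read off from $m$?

Certainly not all of it. Kesten \cite{Kes} considered killing below a line of the critical slope $\sqrt{2r}$, where $r$ is the branching rate. There $m$ decays polynomially, but the probability of survival to time $t$ is roughly $\exp(-(3\pi^2rt)^{1/3})$. Jaffuel \cite{Jaf} lowered such a line by a multiple of $t^{1/3}$. If the multiple is small then the population dies out, although its mean tends to infinity.

Harris and Roberts \cite{HR} treated a general class of tubes, of radius $L(t)$ about a path $f(t)$. They assume that $f$ and $L$ are twice continuously differentiable, that certain expressions in their derivatives are $o(t)$, and that an explicit exponential rate $S$ is non-zero. They then give logarithmic asymptotics for the survival probability when $S<0$, and for the number of particles when $S>0$. For $S=0$ they treat one family of tubes. The later work that we know of gives finer information for particular barriers: see \cite{BBS1,BBS2} for lines, \cite{HHK} for strips, \cite{Rob} for curves close to the critical line, and \cite{LH} for barriers adapted to a random environment.

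\vspace{3mm}

In this article the curves are only required to be continuous. We show that the examples of Kesten and Jaffuel are the worst that can occur, in that their constants give valid bounds for every tube. We also compare the number of particles with its mean, almost surely on survival, with no hypothesis on the tube at all. Here the worst case is slightly larger than $t^{1/3}$ on the logarithmic scale: it is $t^{1/3}(\log t)^{2/3}$.

The exponents can be guessed as follows. A population of size $e^K$ cannot make use of the places where its expected density is below one. As in the cutoff theory of Brunet and Derrida \cite{BD}, this may reduce its growth rate by order $K^{-2}$, and balancing $K$ against $t/K^2$ gives $t^{1/3}$. A well-tuned barrier can hold the population at size $e^K$ for a time of order $K^3\log K$ before random fluctuations push it away, and this gives the logarithm.

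\vspace{3mm}

Our proofs never look at the boundary of the tube. They use only that its cross-sections are intervals, so that the expected density is log-concave. We show that the tails of this density are at least as steep as a critical travelling wave. Comparisons of this kind go back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}; see \cite{AHR} for a recent quantitative form. Steepness bounds the cost of cutting off the tails, and hence the probability of survival. For the almost sure result we also use that the Fisher--KPP equation preserves log-concavity, a fact in the tradition of \cite{BL,Lio}. This lets us prove that a population which falls far below its mean had many chances to escape upwards.

We consider only binary branching in one dimension, and we have not found the best constants in Theorem \ref{growth}.

\section{Main results}

\subsection{Initial definitions}
The BBM starts from one particle at the origin, and each particle splits in two at rate $r>0$. We write $N(t)$ for the set of particles at time $t$, and $X_v(s)$ for the position at time $s\le t$ of the ancestor of $v\in N(t)$. A \emph{tube} is a pair of continuous functions $g_-<g_+$ from $[0,\infty)$ to $[-\infty,\infty]$ with $g_-(0)<0<g_+(0)$. Let
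\[\hat N(t):=\{v\in N(t): g_-(s)<X_v(s)<g_+(s)\ \ \forall s\le t\}.\]
\emph{Survival} is the event that $\hat N(t)\ne\emptyset$ for all $t$. With $B$ a standard Brownian motion,
\[m(t):=\Eb|\hat N(t)|=e^{rt}\,\Pb(g_-(s)<B_s<g_+(s)\ \ \forall s\le t).\]
Thus $m$ is positive and continuous, and $e^{-rt}m(t)$ is non-increasing. Set
\[M(t):=\log m(t),\qquad \uM(t):=\inf_{s\le t}M(s),\]
\[c_0:=(3\pi^2r)^{1/3},\qquad c_1:=\tfrac32(6\pi^2r)^{1/3}.\]

\subsection{The probability of survival}

\begin{thm}\label{prob}
For each $c>c_0$ there is a constant $C$, depending only on $c$ and $r$, such that for every tube and every $t\ge0$,
\[\uM(t)-ct^{1/3}-C\ \le\ \log\Pb(\hat N(t)\neq\emptyset)\ \le\ \uM(t).\]
This is false for every $c<c_0$.
\end{thm}

\begin{thm}\label{surv}
If $\liminf_{t\to\infty}t^{-1/3}M(t)>c_1$, then survival has positive probability. For every $c\in(0,c_1)$ there is a tube with $M(t)\sim ct^{1/3}$ in which extinction is almost sure.
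\end{thm}

\subsection{The number of particles}

\begin{thm}\label{growth}
There are constants $C$ and $c_2$, depending only on $r$, such that for every tube, almost surely on survival,
\[M(t)-Ct^{1/3}(\log t)^{2/3}\ \le\ \log|\hat N(t)|\ \le\ M(t)+5\log t\]
for all large $t$. If $\liminf_{t\to\infty}t^{-1/3}M(t)>c_2$, then the factor $(\log t)^{2/3}$ may be omitted.
\end{thm}

\begin{thm}\label{sharp}
There is a tube in which, with probability at least $1/2$, the process survives and
\[\limsup_{t\to\infty}\frac{M(t)-\log|\hat N(t)|}{t^{1/3}(\log t)^{2/3}}>0.\]
\end{thm}

Theorems \ref{prob}--\ref{growth} immediately give the following form of the theorem of Harris and Roberts.

\begin{cor}\label{ratio}
Take any tube. If $t^{-1/3}\uM(t)\to-\infty$, then extinction is almost sure and
\[\frac{\log\Pb(\hat N(t)\ne\emptyset)}{\uM(t)}\longrightarrow1.\]
If $t^{-1/3}M(t)\to\infty$, then survival has positive probability, and almost surely on survival
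\[\frac{\log|\hat N(t)|}{M(t)}\longrightarrow1.\]
\end{cor}

To compare this with \cite[Theorem 1]{HR}, take $g_\pm=f\pm L$ and put
\[J(t):=\int_0^t\Big(r-\frac{f'(s)^2}2-\frac{\pi^2}{8L(s)^2}+\frac{L'(s)}{2L(s)}\Big)ds,\qquad S:=\liminf_{t\to\infty}\frac{J(t)}t.\]
Under the conditions of \cite{HR}, the bounds given there on the single-particle martingale, applied with radii $L$ and $\gamma L$ for $\gamma\downarrow1$, show that $M(t)=J(t)+o(t)$. So we recover the result for $S>0$, and extinction for $S<0$. We recover the asymptotic $\log\Pb(\hat N(t)\neq\emptyset)\sim\inf_{s\le t}J(s)$ whenever $\limsup t^{-1}\inf_{s\le t}J(s)<0$. Some such proviso is needed, as Example \ref{dips} shows.

\section{Examples}

We shall use one elementary estimate. A particle at height $x>0$ above a line of slope $\nu\ge0$ has, after time $s\ge1$, an expected number of descendants that have stayed above the line of at least
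\begin{equation}\label{line}
e^{(r-\nu^2/2)s}\,\Pb\Big(\inf_{[0,s]}B>-x,\ B_s\le0\Big)\ \ge\ c_x\,s^{-3/2}e^{(r-\nu^2/2)s},
\end{equation}
where $c_x>0$ is non-decreasing in $x$. This follows from Girsanov's theorem and the reflection principle.

\begin{ex}\label{kesten}
Let $g_-(t)=\sqrt{2r}\,t-1$ and $g_+=\infty$. By (\ref{line}), $\uM(t)=O(\log t)$. By \cite[Theorem 1]{BBS2}, which refines Kesten's estimate, $\log\Pb(\hat N(t)\ne\emptyset)=-c_0t^{1/3}+O(1)$. This proves the last statement of Theorem \ref{prob}.
\end{ex}

\begin{ex}\label{jaffuel}
Let $g_-(t)=\sqrt{2r}\,t-c(1\vee t)^{1/3}/\sqrt{2r}$ and $g_+=\infty$. For $t\ge1$, the constraint at time $t$ alone gives $M(t)\le ct^{1/3}$. For $\delta\in(0,1)$, the line that starts at $-\delta c/\sqrt{2r}$ and has slope $\sqrt{2r}-(1-\delta)ct^{-2/3}/\sqrt{2r}$ lies above $g_-$ on $[0,t]$. So (\ref{line}) gives $M(t)\sim ct^{1/3}$.

At integer times $n$, the values $2rn-\sqrt{2r}X_v(n)$ form a branching random walk in the boundary case, with variance parameter $\sigma^2=2r$. By \cite[Theorem 1.2]{Jaf}, if $c<\frac32(3\pi^2\sigma^2)^{1/3}=c_1$ then almost surely no ray of this walk stays below $cn^{1/3}$ for all $n\geq1$. This proves the last statement of Theorem \ref{surv}.
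\end{ex}

\begin{ex}
Let $g_\pm=f\pm L$, where $L$ is constant and $f$ is a typical Brownian path. This case is out of reach of the method of \cite{HR}. By \cite{Lv}, $M(t)/t$ converges to $r-\gamma/L^2$ for a universal constant $\gamma\in(0,\infty)$. Corollary \ref{ratio} identifies this limit as the growth rate on survival when it is positive, and as the exponential rate of the survival probability when it is negative.
\end{ex}

\begin{ex}\label{dips}
Take a constant $L$ with $\pi^2/8L^2<r$. Let $f'=(2r-\pi^2/4L^2)^{1/2}$, except on intervals $[s_k,2s_k]$, where we add a smooth bump of fixed shape and height one. If $s_{k+1}\ge4s_k$ then the conditions of \cite{HR} hold, and $S<0$. The function $J$ is non-increasing, and is constant on $[2s_k,s_{k+1}]$. A BBM in a strip of critical width dies out \cite{HHK}, so we may take $s_{k+1}$ so large that $\log\Pb(\hat N(s_{k+1})\ne\emptyset)\le2J(s_{k+1})$. Thus $S<0$ alone does not give $\log\Pb(\hat N(t)\neq\emptyset)\sim\inf_{s\le t}J(s)$.
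\end{ex}

\section{The gated setup}

\subsection{Gates}
A \emph{gated system} on $[0,T]$ is given by finitely many times in $(0,T)$, each carrying a closed interval of positive length, called a gate. A particle is killed if it is outside a gate at the corresponding time. We keep the notation $\hat N$, $m$, $M$, and take all functions of time to be right-continuous. Our estimates will be proved for gated systems, with constants that do not depend on the gates. The next lemma transfers them to tubes.

\begin{lem}\label{approx}
Given a tube and $T>0$, place the gate $[g_-(s),g_+(s)]\cap\Rb$ at each time $s=j2^{-k}T$, $0<j<2^k$. The resulting systems satisfy $m_k\ge m$ on $[0,T]$, and almost surely $\hat N_k(T)=\hat N(T)$ for all large $k$.
\end{lem}

\begin{proof}
The first claim is clear. A path that leaves the closed tube misses a gate for all large $k$, and $N(T)$ is finite. So it suffices to show that a Brownian path almost surely does not touch $g_\pm$ without crossing. For rational $\delta>0$, the variable $\min_{[\delta,T]}(B-g_-)$ is the sum of $B_\delta$ and an independent variable, so it has no atom at $0$. The same applies to $g_+$.
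\end{proof}

\subsection{The expected density}
Let $\rho(s,x)$ be the expected density of $\hat N(s)$, and let $z:=\log\rho$. Between gates $\rho_s=\frac12\rho_{xx}+r\rho$, and at a gate $\rho$ is multiplied by the indicator of the gate. We write $m(s,x;t)$ for the expected number of descendants alive at time $t$ of a particle alive at $(s,x)$.

Pr\'ekopa's theorem \cite{Pre} states that marginals of log-concave functions are log-concave. It shows that the probability that a Brownian bridge from $(0,0)$ to $(s,x)$ passes the gates is log-concave in $x$. Hence $z(s,x)+x^2/2s$ is concave in $x$. For each $\beta\in\Rb$, therefore, $z(s,x)+\beta x$ has a unique maximiser $x(s,\beta)$, which is non-decreasing in $\beta$. Define
\[\Lambda(s,\beta):=\max_x\{z(s,x)+\beta x\},\qquad H(s,\beta):=z(s,x(s,\beta)).\]
Then $\Lambda$ is convex and $C^1$ in $\beta$, with $\Lambda_\beta=x(s,\beta)$ and $H=\Lambda-\beta\Lambda_\beta$. Between gates, $H(s,\beta)$ is the height of $z(s,\cdot)$ at the point where its slope is $-\beta$. Since $z(s,x)\le H(s,0)-(x-x(s,0))^2/2s$, we have
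\begin{equation}\label{mode}
H(s,0)\ge M(s)-\tfrac12\log(2\pi s).
\end{equation}

\subsection{Marked particles and two tools}
Fix $\theta\in(0,1]$, and mark each particle of $\hat N(T)$ independently with probability $\theta$. Let $u(s,x)>0$ be the probability that a particle alive at $(s,x)$ has a marked descendant. Let $p(s,x)$ be the conditional probability that it has exactly one, given that it has at least one. By McKean's representation \cite{McK}, between gates
\begin{equation}\label{fkpp}
u_s+\tfrac12u_{xx}+ru(1-u)=0.
\end{equation}
Just before a gate, $u$ is its value after the gate multiplied by the indicator of the gate.

Let $R(\sigma)$ be the number of particles of $\hat N(\sigma)$ with a marked descendant. For $a\ge0$ let $u^a$ solve the same problem on $[0,\sigma]$, with terminal value $e^{-a}u(\sigma,\cdot)$. Then
\begin{equation}\label{thin}
u^a(0,0)=1-\Eb\big[(1-e^{-a})^{R(\sigma)}\big].
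\end{equation}

\begin{lem}\label{concave}
For every $a>0$,
\[\Pb(R(\sigma)=1\mid R(\sigma)\ge1)\le\frac1a\log\frac{u(0,0)}{u^a(0,0)}.\]
\end{lem}

\begin{proof}
By (\ref{thin}), the left-hand side is minus the right derivative of $\log u^a(0,0)$ at $a=0$. So it is enough to show that $u^a(0,0)$ is log-concave in $a$.

Take a time grid containing $\sigma$ and $T$. Postpone each branching event to the next grid point, letting the particles concerned move together until then. As the mesh tends to zero, the paths converge uniformly. Almost surely no path meets an endpoint of a gate, so the quantities (\ref{thin}) converge. For the modified process, $u^a$ is obtained from the constant $\theta$ by finitely many operations of four kinds:
\begin{itemize}
\item convolution in $x$ with a Gaussian density;
\item multiplication by the indicator of a gate;
\item multiplication by $e^{-a}$;
\item composition with $w\mapsto we^{r\delta}/(1+w(e^{r\delta}-1))$, for a grid step $\delta$.
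\end{itemize}
Each preserves joint log-concavity in $(x,a)$. For the first this is Pr\'ekopa's theorem. The last acts on $U=\log w$ by $U\mapsto r\delta-\log(e^{-U}+e^{r\delta}-1)$, which is concave and increasing.
\end{proof}

The second tool is a Harnack inequality, similar in form to that of Wang \cite{Wan}. We deduce it from the formula of Bou\'e and Dupuis \cite{BoD}: for bounded Borel $F$ on $C[0,\delta]$,
\[-\log\Eb e^{-F(B)}=\inf_h\Eb\big[F(B+h)+\tfrac12\|\dot h\|^2\big].\]
Here $\|\cdot\|$ is the norm of $L^2[0,\delta]$, and $h=\int_0^\cdot\dot h$ with $\dot h$ progressively measurable and $\Eb\|\dot h\|^2<\infty$.

\begin{lem}\label{splice}
Let $\mathcal A$ be the event that $B$ passes a given finite set of gates in $(0,\delta]$, and let $\varphi:\Rb\to[0,1]$ be Borel. For all starting points $x$ and $w$,
\[\Eb_x[\varphi(B_\delta);\mathcal A]\ \ge\ \big(\Pb_x(\mathcal A)\,\Eb_w[\varphi(B_\delta);\mathcal A]\big)^{12}\,e^{-2(x-w)^2/\delta}.\]
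\end{lem}

\begin{proof}
Fix $k>0$. Let $F_1:=k\ind_{\mathcal A^c}$ and $F_2(\omega):=k\wedge(-\log(\varphi(\omega_\delta)\ind_{\mathcal A}(\omega)))$. Given drifts $h_1,h_2$ and $B_0=0$, put $\xi_1=x+B+h_1$ and $\xi_2=w+B+h_2$. Define $h$ by
\[x+B_s+h(s)=(1-s/\delta)\,\xi_1(s)+(s/\delta)\,\xi_2(s).\]
This path ends at $\xi_2(\delta)$, and it passes the gates if $\xi_1$ and $\xi_2$ both do. Hence $F_2(x+B+h)\le F_1(\xi_1)+F_2(\xi_2)$. Also $\|\dot h\|\le2\|\dot h_1\|+2\|\dot h_2\|+|x-w|/\sqrt\delta$, so
\[\tfrac12\|\dot h\|^2\le12\big(\tfrac12\|\dot h_1\|^2+\tfrac12\|\dot h_2\|^2\big)+2(x-w)^2/\delta.\]
Take expectations, minimise over $h_1$ and $h_2$, and let $k\to\infty$.
\end{proof}

\section{Survival along paths}

\subsection{The tails are steep}
Our first lemma says that the tails of $\rho$ can only be shallow if its peak has been low at some earlier time. The function $\zeta$ below expresses the logarithm of the wave $(1+\nu x)e^{-\nu x}$ in terms of its logarithmic slope.

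\begin{lem}\label{steep}
Let $0\le\eta<r$ and $\nu:=\sqrt{2(r-\eta)}$, and for $0\le\beta<\nu$ put
\[\zeta(\beta):=\log\frac{\nu}{\nu-\beta}-\frac{\beta}{\nu-\beta}\le0.\]
If $H(s,0)\ge h-\eta(t-s)$ for all $s\in(0,t]$, then $H(t,\beta)\ge h+\zeta(|\beta|)$ for $|\beta|<\nu$.
\end{lem}

\begin{proof}
By symmetry we take $\beta\ge0$. Between gates, $\Lambda$ is smooth with $\Lambda_{\beta\beta}=-1/z_{xx}>0$, and
\[\Lambda_s=z_s=r+\frac{\beta^2}2-\frac1{2\Lambda_{\beta\beta}}.\]
Since $H=\Lambda-\beta\Lambda_\beta$ and $H_\beta=-\beta\Lambda_{\beta\beta}$, it follows that for $\beta>0$,
\begin{equation}\label{Heq}
H_s=r-\frac{\beta^2}2+\frac{\beta^2H_{\beta\beta}}{2H_\beta^2}.
\end{equation}
We also have $\zeta'=-\beta/(\nu-\beta)^2$ and $\zeta''=-(\nu+\beta)/(\nu-\beta)^3$, so that
\begin{equation}\label{zeq}
r-\frac{\beta^2}2+\frac{\beta^2\zeta''}{2\zeta'^2}=\eta.
\end{equation}
Fix $\delta>0$. We show that
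\[\Delta(s,\beta):=H(s,\beta)-h+\eta(t-s)-\zeta(\beta)+\delta(1+s)\]
is positive on $(0,t]\times[0,\nu)$; letting $\delta\downarrow0$ then gives the result. It is positive for small $s$, because before the first gate $H=rs-\frac12\log(2\pi s)-\frac12\beta^2s$. It is positive at $\beta=0$ by assumption. This also holds just before a gate, as a gate cannot increase $H(\cdot,0)$.

At a gate, each $x(s,\beta)$ is replaced by the nearest point of the gate. The new point either equals the new $x(s,0)$, or lies between the old $x(s,0)$ and the old $x(s,\beta)$. Thus $H(s,\beta)\ge\min\{H(s,0),H(s-,\beta)\}$, and positivity is preserved.

Now consider the interval from a gate time $s_0$ to the next. As $s\downarrow s_0$ we have $\Lambda(s,\beta)\to\Lambda(s_0,\beta)$, since the supremum of a bounded piecewise continuous function is continuous under the heat flow. These functions of $\beta$ are convex and $C^1$, so their derivatives converge locally uniformly. Hence $H$ is jointly continuous on the closed interval, if we use the left limit at its end.

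Since $\zeta(\nu-)=-\infty$, if positivity fails then $\Delta$ has a first zero, at which $s>s_0$ and $0<\beta<\nu$. There $H_\beta=\zeta'$, $H_{\beta\beta}\ge\zeta''$ and $H_s\le\eta-\delta$. This contradicts (\ref{Heq}) and (\ref{zeq}). The interval before the first gate is treated in the same way.
\end{proof}

\subsection{Cutting off the tails}
We now remove the part of $\rho$ that lies below $e^{\lambda-K}$, where $e^\lambda$ is a lower bound for its peak. Let $\eps\in(0,1]$. The constants $K_\eps$ and $C_\eps$ below depend only on $\eps$ and $r$, and are fixed in the proof of Lemma \ref{cutoff}.

\begin{defn}
Functions $(\lambda,\eta,K)$ on $[0,T]$ are \emph{admissible} if
\begin{enumerate}[(I)]
\item $\lambda(s)\le M(s)-\frac12\log(2\pi(1+s))$;
\item $\eta$ is measurable, $0\le\eta\le r/4$, and $0\le\lambda(s)-\lambda(s')\le\eta(s)(s-s')$ for $s'<s$;
\item $K\ge K_\eps$, and $K$ is Lipschitz with $|K'|\le1$.
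\end{enumerate}
We then set
\[\psi(t):=\int_0^t\Big(\frac{(1+\eps)\pi^2r}{K^2}+C_\eps(K'^2+\eta^2)\Big)ds,\qquad V:=K^{-2}e^{\lambda-K-\psi}.\]
\end{defn}

\begin{lem}\label{cutoff}
For admissible $(\lambda,\eta,K)$ there is a function $n(s,x)$ with the following properties.
\begin{enumerate}[(a)]
\item $0\le n\le2\rho\ind_{\{\rho>e^{\lambda-K}\}}$, and $\int n(s,x)\,dx\ge\frac12K(s)^{-2}e^{-\psi(s)}m(s)$.
\item Between gates $n_s\le\frac12n_{xx}+rn$. At a gate, $n$ is multiplied by the indicator of the gate.
\item There is $c_r>0$, depending only on $r$, such that between gates every locally Lipschitz $\varphi\ge0$ with $\int_{\{\varphi>0\}}n\,dx\le c_rV(s)$ satisfies
\[12r\int n\varphi^2\,dx\le\int n\varphi_x^2\,dx.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha:=\eps/4$ and $k:=\pi/K$. Define $G(D)=G(D,K)$ by
\[G(D):=\Big(\frac{\sin kD}{kD}\Big)^{1+\alpha}\quad(1\le D\le K),\qquad G(D):=0\quad(D\ge K),\]
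and $G(D):=G(1)-G'(1)(1-e^{D-1})$ for $D\le1$. Then $G$ is $C^1$ and non-increasing, and $G''$ is locally integrable. If $K_\eps$ is large then $G\le2$, and $G(D)\ge K^{-2}$ for $D\le K-\frac17$. Put
\[D(s,x):=\lambda(s)+1-z(s,x),\qquad n:=e^{-\psi}\rho\,G(D,K).\]
Thus $n$ is a non-decreasing Lipschitz function of $\rho$ that vanishes at $\rho=0$. Between gates it is unimodal and compactly supported in $x$.

\emph{Proof of (a).} The upper bound is clear. By (I) and (\ref{mode}), $\sup_x\rho\ge e^\lambda$, so $D\le2$ on the set $\{\rho\ge e^{-1}\sup_x\rho\}$. This set carries at least a fraction $1-e^{-1}$ of the mass of a log-concave density, as one sees by comparing with an exponential on each side of the mode. The lower bound follows.

\emph{Proof of (b).} The statement at gates is clear. Between gates let $b:=|z_x|$. By (I), (II) and (\ref{mode}), Lemma \ref{steep} applies at time $s$ with $h=\lambda(s)$ and $\eta=\eta(s)$. Since $\zeta(\beta)\ge-\beta/(\nu-\beta)$, it gives $b\ge\nu(1-1/D)$ wherever $D>1$. Hence
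\begin{equation}\label{grad}
\tfrac12b^2\ge r-\kappa\quad\text{for }D>1,\qquad\text{where }\kappa:=\eta+2r/D.
\end{equation}
With primes on $G$ denoting derivatives in $D$, a direct calculation gives
\[n_s-\tfrac12n_{xx}-rn=e^{-\psi}\rho\,(Q-\psi'G),\]
\[Q:=K'G_K+(\lambda'-r)G'-\tfrac12b^2(G''-G').\]
We must show that $Q\le\psi'G$. Let $\ell:=1/D-k\cot kD$ for $0<D<K$. The ratio $\ell/D$ increases from $k^2/3$ at $D=0$, and equals $4/K^2$ at $D=K/2$.

For $D<1$ we have $G''=G'$, $|G'|\le4(1+\alpha)K^{-2}G$ and $G_K=O(K^{-3})G$. As $\lambda'\ge0$, we get $Q\le(1+\alpha)rk^2G$ if $K_\eps$ is large.

For $1<D<K$ we have $G_K=-(D/K)G'$ and
\[G'=-(1+\alpha)\ell G,\qquad G''=(1+\alpha)\Omega G,\qquad\Omega:=2\ell/D-k^2+\alpha\ell^2.\]
Here $\ell+\Omega\ge k^2(D/3+2/3-1)\ge0$, so $G''-G'\ge0$ and we may use (\ref{grad}):
\begin{align*}
\frac{Q}{(1+\alpha)G}&\le|K'|\ell+r\ell-(r-\kappa)(\ell+\Omega)\\
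&=rk^2+(|K'|+\eta)\ell-r\alpha\ell^2+\kappa\Omega.
\end{align*}
If $D\le K/2$ then $\Omega\le(8+1-\pi^2)K^{-2}<0$. If $D\ge K/2$ and $K\ge16$, then $\kappa\le\eta+4r/K\le r/2$, so
\[\kappa\Omega\le(\eta+16rK^{-2})\ell+r\alpha\ell^2/2.\]
In either case, maximising over $\ell$ gives
\[\frac{Q}{(1+\alpha)G}\le rk^2+\frac{(|K'|+2\eta+16rK^{-2})^2}{2r\alpha}.\]
So $Q\le\psi'G$ once $K_\eps$ and $C_\eps$ are large enough.

\emph{Proof of (c).} Let $\mu:=\sqrt{48r}$ and $c_r:=\min\{1/\mu,1/6\}$. Take a point $x$ in the support of $n$, say to the right of the mode. If $x$ is within $1/\mu$ of the right end of the support, then $n(x)\ge\mu\int_x^\infty n$ by monotonicity. Otherwise $D(x)\le K-\frac17$, because (\ref{grad}) gives $b\ge\sqrt r$ where $D\ge8$. In that case $n(x)\ge V\ge\mu c_rV$. Thus for every $x$,
\begin{equation}\label{cheeger}
n(x)\ge\mu\min\Big\{c_rV,\ \int_{-\infty}^xn,\ \int_x^\infty n\Big\}.
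\end{equation}
By (a), the total mass of $n$ is at least $V/2\ge3c_rV$. An interval $I$ with $\int_In\le c_rV$ therefore has an endpoint $x$ with mass at least $\int_In$ on each side. By (\ref{cheeger}), $n(x)\ge\mu\int_In$. As in Cheeger's inequality, we apply this to the components of the sets $\{\varphi^2>t\}$ and use the coarea formula:
\[\mu\int n\varphi^2\le\int n\,|(\varphi^2)_x|\le2\Big(\int n\varphi^2\int n\varphi_x^2\Big)^{1/2}.\qedhere\]
\end{proof}

By (b), the function $s\mapsto\int n(s,x)m(s,x;t)\,dx$ is non-increasing. Hence
\begin{equation}\label{linear}
\int n(s,x)\,m(s,x;t)\,dx\ge\int n(t,x)\,dx\qquad(0<s\le t\le T).
\end{equation}

\subsection{From the mean to the probability of survival}
We next pair $n$ with the solution of (\ref{fkpp}). The resulting bound has the form familiar from branching processes in a varying environment \cite{Agr,Ker}, with $V$ in the role of the mean.

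\begin{prop}\label{key}
There is a constant $C$, depending only on $r$, such that for admissible $(\lambda,\eta,K)$, $\sigma\in(0,T]$ and $a\ge0$,
\[\frac1{u^a(0,0)}\le C\int_0^\sigma\frac{ds}{V(s)}+Ce^a\Big(\int_\sigma^T\frac{ds}{V(s)}+\frac{K(T)^2e^{\psi(T)}}{\theta\,m(T)}\Big).\]
\end{prop}

\begin{proof}
Let $\Theta(w):=w-w^2/2$, which lies in $[w/2,w]$ for $w\in[0,1]$. Let $P(s):=\int n\,\Theta(u)\,dx$. This function is continuous across gates. Between gates, Lemma \ref{cutoff}(b) and (\ref{fkpp}) give
\[P'\le\int n\big(r\Theta(u)-ru(1-u)^2-\tfrac12u_x^2\big)\le\int n\big(\tfrac32ru^2-\tfrac12u_x^2\big).\]
Put $\gamma:=2P/(c_rV)$. By Markov's inequality $\int_{\{u>\gamma\}}n\le c_rV$, so Lemma \ref{cutoff}(c) applies to $(u-\gamma)_+$. Since $u^2\le2\gamma u+4(u-\gamma)_+^2$, we obtain
\[P'\le3r\gamma\int nu\le\frac{12rP^2}{c_rV},\qquad\text{that is,}\qquad-\Big(\frac1P\Big)'\le\frac{12r}{c_rV}.\]
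The same holds on $(0,\sigma]$ for $P^a:=\int n\,\Theta(u^a)\,dx$. Concavity of $\Theta$ gives $P^a(\sigma)\ge e^{-a}P(\sigma)$. By Lemma \ref{cutoff}(a),
\[\limsup_{s\downarrow0}P^a(s)\le2u^a(0,0),\qquad P(T)\ge\tfrac14\theta K(T)^{-2}e^{-\psi(T)}m(T).\]
Integrating over $(0,\sigma]$ and $[\sigma,T]$ completes the proof.
\end{proof}

In the next two proofs we take $\theta=1$ and $a=0$, so that $u^a(0,0)=\Pb(\hat N(T)\ne\emptyset)$. The last fraction in Proposition \ref{key} is then at most $1/V(T)$. Functions that are admissible for a tube are admissible for the gated systems of Lemma \ref{approx}. So in this case the proposition holds for tubes.

\begin{proof}[Proof of Theorem \ref{prob}]
The upper bound holds because $\Pb(\hat N(t)\ne\emptyset)\le m(s)$ for all $s\le t$. For the lower bound take $\eta=0$, $\lambda=\uM(T)-\frac12\log(2\pi(1+T))$ and
\[K(s)=\big(K_*^3+3(1+\eps)\pi^2r(T-s)\big)^{1/3},\]
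where $K_*$ is large enough for (III). Then $K'=-(1+\eps)\pi^2r/K^2$, and $\int_0^TK'^2$ is bounded uniformly in $T$. So $K+\psi\le K(0)+O(1)$, and Proposition \ref{key} gives
\[\log\Pb(\hat N(T)\ne\emptyset)\ge\uM(T)-(1+\eps)^{1/3}c_0T^{1/3}-O(\log(2+T)).\]
The implied constants depend only on $\eps$ and $r$. Choose $\eps$ with $(1+\eps)^{1/3}c_0<c$. Optimality was shown in Example \ref{kesten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surv}]
Choose $c$ and $\eps$ with $(1+\eps)c_1<c<\liminf t^{-1/3}M(t)$, and let $\kappa:=(6\pi^2r)^{1/3}$. Take
\[K(s)=\kappa(s_*+s)^{1/3},\quad\lambda(s)=c(s_*+s)^{1/3}-C_*,\quad\eta(s)=c(s_*+s)^{-2/3}.\]
If $s_*$ and then $C_*$ are large enough, these are admissible for every $T$. Both $K'^2$ and $\eta^2$ are integrable, and $\kappa+3\pi^2r/\kappa^2=c_1$. Thus
\[K(s)+\psi(s)\le(1+\eps)c_1(s_*+s)^{1/3}+O(1),\]
so $1/V$ is bounded and integrable on $[0,\infty)$. By Proposition \ref{key}, $\Pb(\hat N(T)\neq\emptyset)$ is bounded away from zero. Optimality was shown in Example \ref{jaffuel}.
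\end{proof}

\section{Showing that a surviving population is rarely small}

To bound the lower tail of $|\hat N(T)|$, we show that a single mark is very unlikely when the expected number of marks is large. The idea is to find a later starting point from which a single mark is $3/2$ times as likely, while the expected number of marks is not much smaller. Since probabilities are at most one, this cannot be repeated many times.

Throughout this section $T$ is larger than a constant depending on $r$, and
\[y:=(\log T)^2,\qquad Y(s):=(y^3+s)^{1/3}.\]
For a marked gated system on $[0,t]$, where $t\le T$, define
\[\bM_{s,x}(s'):=\log\frac{m(s,x;s')}{u(s,x)}\quad(s\le s'\le t),\qquad\bM:=\bM_{0,0}.\]
These quantities are non-negative, by Markov's inequality.

\begin{lem}\label{step}
There is a constant $C$, depending only on $r$, with the following property. If $\bM(t)+\log\theta>CY(t)$ and $p(0,0)\ge T^{-5}$, then there are $\sigma\in(0,t)$ and $x\in\Rb$ such that
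\[p(\sigma,x)\ge\tfrac32\,p(0,0),\qquad\bM(\sigma)\le CY(\sigma),\]
\[\bM_{\sigma,x}(s)\ge\bM(s)-CY(\sigma)\quad\forall s\in[\sigma,t].\]
\end{lem}

\begin{proof}
Write $u_0:=u(0,0)$. We use Lemma \ref{cutoff} with $\eps=1$, and put $\eta_0:=\min\{r/4,1/(6C_1)\}$. Implied constants depend only on $r$, and not on $C$.

\emph{Step 1: the choice of $\sigma$.} Let $\chi$ be a function with $0\le\chi\le\bM$ and $\chi(t)\le\bM(t)+\log\theta$. Suppose that $\chi$ satisfies (II) with a function $\eta$ for which
\begin{equation}\label{chi}
C_1\int_0^s\eta^2\le\tfrac12\chi(s)+1\qquad\forall s\le t.
\end{equation}
Then $\lambda=\log u_0-y+\chi$, $\eta$ and $K=Y$ are admissible, and $\psi\le\chi/2+O(Y)$. Powers of $T$ are at most $e^{O(y)}$. So by Proposition \ref{key} there is $A\ge1$, depending only on $r$, such that for all $\sigma\in(0,t]$ and $a\geq0$,
\begin{equation}\label{flow}
\frac{u_0}{u^a(0,0)}\le\sup_{s\le\sigma}e^{AY(s)-\chi(s)/2}+e^a\sup_{\sigma\le s\le t}e^{AY(s)-\chi(s)/2}.
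\end{equation}
Let $A':=8A$, and take $C\ge A'$. If $\bM>A'Y$ throughout $[0,t]$, then we may use $\chi=A'Y$, $\eta=A'/Y^2$ and $a=0$. This gives $1\le2e^{-3Ay}$, which is false. So we can define
\[s_1:=\sup\{s\le t:\bM(s)\le A'Y(s)\}.\]
As $\bM$ only jumps downwards, $\bM(s_1)\le A'Y(s_1)$. Let $\sigma>s_1$ be the solution of $\eta_0(\sigma-s_1)=A'Y(\sigma)$, and set
\[Y_*:=Y(\sigma),\qquad\tau:=\sigma+Y_*.\]
Since $\bM$ increases at rate at most $r$,
\begin{equation}\label{pinned}
\bM(s)=O(Y(s\wedge\sigma))\qquad\text{for }s_1\le s\le\tau\wedge t.
\end{equation}
In particular, if $C$ is large then our hypothesis forces $\tau<t$.

\emph{Step 2: a single line of descent up to $\sigma$ is unlikely.} Take
\[\chi(s):=\min\{\eta_0(s-s_1)_+,\,A'Y(s)\},\qquad\eta(s):=\frac{\chi(s)}{s-s_1}\ind_{\{s>s_1\}}.\]
Then $\chi\le\bM$ by the definition of $s_1$, and (II) holds because $\chi$ is concave after $s_1$. For $s\le\sigma$ we have $\int_0^s\eta^2=\eta_0\chi(s)$. For $s>\sigma$, the bound $Y(s)^2\le2Y_*^2+2(s-s_1)^{2/3}$ gives
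\[\int_0^s\eta^2\le3\eta_0A'Y_*+6A'^2(\sigma-s_1)^{-1/3}.\]
As $\sigma-s_1\ge A'y/\eta_0$, condition (\ref{chi}) holds for large $T$. With $a=4AY_*$, the right-hand side of (\ref{flow}) is at most $2e^{AY_*}$. By Lemma \ref{concave},
\begin{equation}\label{half}
\Pb(R(\sigma)=1\mid R(\sigma)\ge1)\le\tfrac12.
\end{equation}

\emph{Step 3: the density is narrow near time $\sigma$.} Let $\bar\rho:=\rho/u_0$ and $\bar H(s):=H(s,0)-\log u_0$. By (\ref{mode}), $\bar H\ge-y$. The heat kernel at time one is bounded by $1$, so $\bar H(s_1+1)\le\bM(s_1)+r=O(Y_*)$.

The function $\bar H(s)-rs/2$ is lower semicontinuous and tends to infinity as $s\downarrow0$. It therefore attains its minimum over $(0,s_1+1]$ at some $s^\dagger$. The two bounds just given show that $\bar H(s^\dagger)=O(Y_*)$ and $\tau-s^\dagger=O(Y_*)$.

Lemma \ref{steep} applies at time $s^\dagger$ with $h=H(s^\dagger,0)$, $\eta=r/2$ and $\nu=\sqrt r$. At that time, for $0<\beta\le\nu/2$,
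\[\frac{d}{d\beta}\,\frac{\Lambda(\beta)-\Lambda(0)}\beta=\frac{H(0)-H(\beta)}{\beta^2}\le\frac{-\zeta(\beta)}{\beta^2}\le\frac2{\nu^2}.\]
Integrating gives $\Lambda(\nu/2)\le\Lambda(0)+\nu x^\dagger/2+\frac12$, where $x^\dagger:=x(s^\dagger,0)$. The same argument applies for negative $\beta$. Hence $\log\bar\rho(s^\dagger,w)\le\bar H(s^\dagger)+\frac12-\frac\nu2|w-x^\dagger|$. Comparing with exponential solutions of $\rho_s=\frac12\rho_{xx}+r\rho$, we find
\begin{equation}\label{narrow}
\bar\rho(s,w)\le\exp\big(O(Y_*)-\tfrac12\sqrt r\,|w-x^\dagger|\big)\qquad\text{for }s\in[\sigma,\tau].
\end{equation}

\emph{Step 4: the choice of $x$.} Condition on $R(\sigma)\ge1$. Let $\varpi$ be the law, restricted to the event $R(\sigma)=1$, of the position at time $\sigma$ of the particle with marked descendants. By the branching property, $p(0,0)=\int p(\sigma,w)\,\varpi(dw)$. The measure $\varpi$ has mass at most $\frac12$ by (\ref{half}), and density at most $\bar\rho(\sigma,w)u(\sigma,w)$. By (\ref{narrow}), for a suitable $C'=O(1)$, the points $w$ with $|w-x^\dagger|>C'Y_*$ or $u(\sigma,w)<e^{-C'Y_*}$ have $\varpi$-measure at most $e^{-y}\le p(0,0)/8$. So there is a point $x$ with
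\begin{equation}\label{good}
p(\sigma,x)\ge\tfrac32\,p(0,0),\qquad|x-x^\dagger|\le C'Y_*,\qquad u(\sigma,x)\ge e^{-C'Y_*}.
\end{equation}

\emph{Step 5: restarting from $x$.} Let $q(w,x')$ be the expected density at $(\tau,x')$ of descendants of a particle at $(\sigma,w)$. Note that $q\le e^{rY_*}$. Take a point $x'$ with
\[\bar\rho(\tau,x')=\int\bar\rho(\sigma,w)\,q(w,x')\,dw>e^{-2Y_*}.\]
By (\ref{narrow}) there is $w$ with $|w-x^\dagger|=O(Y_*)$ and $q(w,x')\ge e^{-O(Y_*)}$.

We apply Lemma \ref{splice} on the time interval $[\sigma,\tau-1]$. For $\varphi$ we take the density at $(\tau,x')$ of a Brownian motion killed by the gates, as a function of its position at time $\tau-1$. Then $\varphi\le1$ and $q(\cdot,x')=e^{rY_*}\Eb_\cdot[\varphi;\mathcal A]$. By (\ref{good}), $|x-w|=O(Y_*)$ and $\Pb_x(\mathcal A)\ge e^{-rY_*}u(\sigma,x)\ge e^{-O(Y_*)}$. The lemma gives $q(x,x')\ge e^{-O(Y_*)}$. Using (\ref{narrow}) again, we have shown that
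\begin{equation}\label{harnack}
q(x,x')\ge e^{-O(Y_*)}\bar\rho(\tau,x')\qquad\text{whenever }\bar\rho(\tau,x')>e^{-2Y_*}.
\end{equation}

Finally, apply Lemma \ref{cutoff} with
\[\lambda=\log u_0-y,\qquad\eta=0,\qquad K(s)=(Y_*^2+(s-\tau)_+)^{1/2}.\]
Then $\psi(t)=O(\tau/Y_*^2+\log T)=O(Y_*)$. By (\ref{harnack}) and Lemma \ref{cutoff}(a), $q(x,\cdot)\ge e^{-O(Y_*)}n(\tau,\cdot)/u_0$. So for $s\in[\tau,t]$, by (\ref{linear}),
\[m(\sigma,x;s)=\int q(x,x')\,m(\tau,x';s)\,dx'\ge\frac{e^{-O(Y_*)}}{u_0}\int n(s,x')\,dx'\ge e^{\bM(s)-O(Y_*)}.\]
As $u\le1$, this gives $\bM_{\sigma,x}(s)\ge\bM(s)-O(Y_*)$. For $s\in[\sigma,\tau]$ the same bound follows from (\ref{pinned}) and $\bM_{\sigma,x}\ge0$. Also $\bM(\sigma)=O(Y_*)$ by (\ref{pinned}).
\end{proof}

\begin{prop}\label{lower}
There are constants $C$ and $c_2$, depending only on $r$, such that for every tube and all large $T$,
\[\Pb\big(1\le|\hat N(T)|\le m(T)e^{-\omega(T)}\big)\le T^{-3},\qquad\omega(T):=CT^{1/3}(\log T)^{2/3}.\]
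If $\liminf t^{-1/3}M(t)>c_2$, the same holds for all large $T$ with $\omega(T):=CT^{1/3}$.
\end{prop}

\begin{proof}
We work with one of the gated systems of Lemma \ref{approx}. Let $C_*$ be the constant of Lemma \ref{step}, and suppose that $p(0,0)\ge T^{-5}$. Starting from $(\sigma_0,x_0)=(0,0)$, apply that lemma to the system started at $(\sigma_{i-1},x_{i-1})$ to obtain $(\sigma_i,x_i)$, for as long as its hypothesis holds. Since $p\le1$, this stops after $j\le13\log T$ steps. Put
\[\Sigma_i:=\sum_{l=1}^iY(\sigma_l-\sigma_{l-1}).\]
By induction, $\bM_{\sigma_i,x_i}(s)\ge M(s)-C_*\Sigma_i$ for $s\ge\sigma_i$, and $M(\sigma_i)\le C_*\Sigma_i$. The hypothesis fails at $(\sigma_j,x_j)$, so
\[\log(\theta m(T))\le C_*\big(Y(T)+\Sigma_j\big).\]
By H\"older's inequality, $\Sigma_j\le jy+j^{2/3}T^{1/3}=O(T^{1/3}(\log T)^{2/3})$.

Now let $c_2:=100C_*$, and suppose that in the tube, and hence in the gated system, $M(s)\ge c_2s^{1/3}$ for $s\ge s_*$. Take $T$ so large that $y^3\ge s_*$. Then
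\[\Sigma_i-\Sigma_{i-1}\le y+\sigma_i^{1/3}\le2y+\Sigma_i/100,\]
and so $\Sigma_j\le2jy\,(0.99)^{-j}\le T^{1/3}$ for large $T$.

In both cases, for a suitable $C$, we have shown that $p(0,0)<T^{-5}$ whenever $\theta m(T)\ge\frac12e^{\omega(T)}$. Take $\theta=1/k$, where $k\in\{2,4,8,\dots\}$ and $k\le2m(T)e^{-\omega(T)}$. If $k/2\le|\hat N(T)|\le k$, then there is exactly one mark with conditional probability at least $1/2e$. Hence
\[\Pb\big(k/2\le|\hat N(T)|\le k\big)\le2eT^{-5}.\]
Summing over the $O(T)$ values of $k$ proves the bound for the gated system. Lemma \ref{approx} and Fatou's lemma give it for the tube.
\end{proof}

It remains to pass from fixed times to all times.

\begin{proof}[Proof of Theorem \ref{growth}]
We may assume that survival has positive probability, so that $M$ is bounded below. The function $t+(rt-M(t))$ is continuous and strictly increasing, and lies between $t$ and $(1+r)t+O(1)$. Let $t_k$ be the time at which it equals $k$. Then $t_k$ is of order $k$, and $t_{k+1}-t_k\le1$. Also $M$ varies by at most $r+1$ on $[t_k,t_{k+1}]$.

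The number of descendants of a particle after one unit of time is geometric. So the probability that some particle of $N(t_k)$ has more than $k^2$ descendants in $N(t_{k+1})$ is at most $e^{rk}(1-e^{-r})^{k^2}$. By the Borel--Cantelli lemma, almost surely for all large $k$ and all $t\in[t_k,t_{k+1}]$,
\[k^{-2}|\hat N(t_{k+1})|\le|\hat N(t)|\le k^2|\hat N(t_k)|.\]
Markov's inequality and Proposition \ref{lower} show similarly that, almost surely on survival,
\[m(t_k)e^{-\omega(t_k)}\le|\hat N(t_k)|\le k^2m(t_k)\]
for all large $k$. The theorem follows on increasing $C$.
\end{proof}

\section{The logarithm cannot be removed}

We now prove Theorem \ref{sharp}. By scaling we may take $r=1$. For large $L$ let
\[\nu:=\sqrt{2-\pi^2/L^2},\qquad\tau_L:=\tfrac1{100}L^3\lfloor\tfrac13\log_2L\rfloor.\]
Consider a BBM with drift $-\nu$, killed at $0$. Berestycki, Berestycki and Schweinsberg \cite[Theorem 1]{BBS1} show that its survival probability from $L+x$ converges as $L\to\infty$ to a limit, which tends to $1$ as $x\to\infty$. By monotonicity, the survival probability from $L+\sqrt L$ tends to $1$. We complement this with an upper bound on $W(s):=\sum_ve^{\nu X_v(s)}$, where the sum is over the living particles.

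\begin{lem}\label{slow}
Uniformly over initial configurations with $W(0)\le e^{\nu(L+2\sqrt L)}$, we have $\Pb(W(\tau_L)>e^{3L})\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Suppose that $W(0)\le e^{\nu(L+x)}$, where $\sqrt L\le x\le L$. Freeze particles when they reach $h:=L+2x$, and let $\tilde W$ be the corresponding sum, including the frozen particles. The function
\[\varphi(w):=e^{\nu w}\sin\frac{\pi(w+1)}{h+2}\]
lies between $e^{\nu w}/2L$ and $e^{\nu w}$ on $[0,h]$. It satisfies $\frac12\varphi''-\nu\varphi'+\varphi=\gamma\varphi$, where
\[0\le\gamma=\frac{\pi^2}{2L^2}-\frac{\pi^2}{2(h+2)^2}\le\frac{30x}{L^3}.\]
So $e^{-\gamma s}\sum_v\varphi(X_v(s))$ is a supermartingale. With $\delta:=L^3/100$, we get $\Eb\tilde W(\delta)\le2Le^{0.3x}W(0)$. As $\nu\ge1.3$, Markov's inequality shows that $\tilde W(\delta)<e^{\nu h}$ with probability at least $1-2Le^{-x}$. On this event no particle has been frozen, so $W(\delta)\le e^{\nu(L+2x)}$.

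Apply this $\lfloor\frac13\log_2L\rfloor$ times, starting from $x=2\sqrt L$ and doubling $x$ each time. Throughout we have $x\le2L^{5/6}\le L$, and $e^{2\nu L}\le e^{3L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $g_+=\infty$ and $s_1=w_1=0$. Given $s_k$ and $w_k$, we shall choose a large $L_k\ge s_k$, with corresponding slope $\nu_k$, and set
\[\ell_k(s):=w_k-L_k-\sqrt{L_k}+\nu_k(s-s_k),\]
\[t_k:=s_k+\tau_{L_k},\qquad s_{k+1}:=t_k+1,\qquad w_{k+1}:=\ell_k(s_{k+1}).\]
Let $g_-$ be the continuous function that equals $\ell_k$ on $[s_k,t_k]$ and is linear on $[t_k,s_{k+1}]$. Then $g_-\le\ell_k$ on $[s_k,s_{k+1}]$. We choose $L_k$ so large that the following hold.
\begin{enumerate}[(i)]
\item With probability at least $1-2^{-k-2}$, a particle that is at or above $w_k$ at time $s_k$ has a line of descent that stays above $\ell_k$ for ever.
\item $\Pb(|\hat N(t_k)|>e^{3L_k})\le2^{-k-2}$.
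\end{enumerate}
The first is possible by the result of \cite{BBS1} quoted above. For the second, note that
\[\sum_{v\in N(s_k)}e^{\nu_k(X_v(s_k)-\ell_k(s_k))}\le e^{\nu_k(L_k+\sqrt{L_k})}\sum_{v\in N(s_k)}e^{\sqrt2\,|X_v(s_k)-w_k|}.\]
The last sum is finite and does not depend on $L_k$. So the hypothesis of Lemma \ref{slow} holds at time $s_k$ with probability tending to one as $L_k\to\infty$. Since $W$ bounds the number of particles, (ii) follows.

With probability at least $1/2$, for every $k$ the set $\hat N(s_k)$ contains a particle at or above $w_k$, and $\log|\hat N(t_k)|\le3L_k$. By (\ref{line}), on the other hand,
\[M(t_k)\ge\frac{\pi^2\tau_{L_k}}{2L_k^2}-O(\log L_k)\ge cL_k\log L_k\]
for some $c>0$ and all large $k$. Since $t_k$ is of order $L_k^3\log L_k$, the quantity $t_k^{1/3}(\log t_k)^{2/3}$ is of order $L_k\log L_k$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

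\bibitem{Agr} A.~Agresti. On the extinction times of varying and random environment branching processes. \emph{J. Appl. Probab.} 12 (1975), 39--46.

\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik. Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts. arXiv:2208.02880.

\bibitem{BBS1} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011), 833--854. arXiv:1009.0406.

\bibitem{BBS2} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. Critical branching Brownian motion with absorption: survival probability. \emph{Probab. Theory Related Fields} 160 (2014), 489--520. arXiv:1212.3821.

\bibitem{BoD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

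\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997), 2597--2604.

\bibitem{HHK} S.~C.~Harris, M.~Hesse and A.~E.~Kyprianou. Branching Brownian motion in a strip: survival near criticality. \emph{Ann. Probab.} 44 (2016), 235--275.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The unscaled paths of branching Brownian motion. arXiv:1001.2471.

\bibitem{Jaf} B.~Jaffuel. The critical barrier for the survival of the branching random walk with absorption. arXiv:0911.2227.

\bibitem{Ker} G.~Kersting. A unifying approach to branching processes in varying environments. arXiv:1703.01960.

\bibitem{Kes} H.~Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{KPP} A.~Kolmogorov, I.~Petrovskii and N.~Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou} A1 (1937), 1--25.

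\bibitem{Lio} P.-L.~Lions. Two geometrical properties of solutions of semilinear problems. \emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{Lv} Y.~Lv. Brownian motion between two random trajectories. \emph{Markov Process. Related Fields} 25 (2019).

\bibitem{LH} Y.~Lv and W.~Hong. On the barrier problem of branching random walk in time-inhomogeneous random environment. arXiv:2202.13173.

\bibitem{McK} H.~P.~McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Rob} M.~I.~Roberts. Fine asymptotics for the consistent maximal displacement of branching Brownian motion. arXiv:1210.0250.

\bibitem{Wan} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

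\end{thebibliography}

\end{document}
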